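\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\normalfont(\arabic*)}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr O}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\FF}{\mathbf F}
\newcommand{\XX}{\mathscr X}
\newcommand{\HH}{\mathscr H}
\newcommand{\BB}{\mathscr B}
\newcommand{\B}{\mathrm B}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Exact Hodge numbers in positive characteristic]{The exact construction problem for Hodge numbers in positive characteristic}
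\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an algebraically closed field of characteristic $p>0$, we show that a formal Hodge diamond whose entries increase fast enough towards the centre is the Hodge diamond of a smooth projective variety. No symmetry other than Serre duality is required. This is an exact form of a theorem modulo~$m$ of van Dobben de Bruyn and Paulsen. For $p>2$ and liftable varieties with $h^{1,0}=h^{0,1}=0$, we determine which pairs of consecutive rows occur below the middle, up to an error depending on the earlier rows. We also prove that a positive proportion of all formal Hodge diamonds occurs, and that any residues modulo~$m$ are attained by Hodge numbers of size $O(m)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety of dimension~$n$ over an algebraically closed field $k$ of characteristic $p>0$. Its Hodge numbers $h^{i,j}(X)=\dim_kH^j(X,\Omega^i_X)$ obey two identities:
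\begin{enumerate}
\item $h^{0,0}(X)=1$;
\item $h^{i,j}(X)=h^{n-i,n-j}(X)$, by Serre duality.
\end{enumerate}
Unlike over $\mathbf C$, one can have $h^{i,j}(X)\ne h^{j,i}(X)$ \cite[Prop.~16]{Ser}. We call an array $a=(a^{i,j})_{0\le i,j\le n}$ of non-negative integers with properties (1) and (2) a \emph{formal Hodge diamond}. The construction problem asks which of these come from varieties.

Following work of Kotschick and Schreieder over $\mathbf C$ \cite{KS}, van Dobben de Bruyn showed that there is no further linear identity \cite[Thm.~1]{vDdB}. Paulsen and Schreieder solved the complex construction problem modulo any integer~$m$ \cite[Thm.~2]{PS}. Van Dobben de Bruyn and Paulsen then did the same over~$k$: every formal Hodge diamond is congruent modulo~$m$ to the Hodge diamond of a smooth projective variety \cite[Thm.~1]{vDdBP}. They leave open what happens without the modulus. Over $\mathbf C$, Schreieder prescribed large parts of the diamond exactly, away from the middle row \cite{Sch}.

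Here we prescribe entire diamonds exactly. By \emph{row~$d$} of $a$ we mean the entries with $i+j=d$, and $\|a\|_d$ denotes the largest entry in rows $0,\dots,d$. A variety is \emph{liftable} if it is the special fibre of a smooth projective scheme over the Witt ring $W=W(k)$.

\begin{thm}\label{thm:exact}
For every $n\ge2$ there is a function $\Phi\colon\ZZ_{\ge0}\to\ZZ_{\ge0}$ with the following property. Let $a$ be a formal Hodge diamond of dimension~$n$ such that
\begin{gather}
a^{i,j}\ge\Phi(\|a\|_{i+j-1})\quad\text{for }2\le i+j<n,\tag{L}\label{L}\\
a^{0,n}\ge\Phi(\|a\|_{n-1}),\qquad a^{l,n-l}\ge\Phi(a^{l-1,n-l+1})\quad\text{for }1\le l\le n/2.\tag{M}\label{M}
\end{gather}
Then there is a liftable smooth projective $k$-variety $X$ of dimension~$n$ with $h^{i,j}(X)=a^{i,j}$ for all $i,j$.
\end{thm}

Row~$1$ is arbitrary, and below the middle there is no condition comparing two entries of the same row. Choosing the entries one after another in given residue classes recovers \cite[Thm.~1]{vDdBP}, now with liftable varieties. In the same way, the differences $h^{i,j}-h^{j,i}$ for $i<j$ and $i+j<n$ can be made equal to any given integers.

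One would like to know how large a row really has to be, given the preceding one. Our second result answers this for liftable varieties whose first row vanishes.

\begin{thm}\label{thm:sharp}
Let $p>2$. For formal Hodge diamonds with $a^{1,0}=a^{0,1}=0$, Theorem~\ref{thm:exact} remains true when \eqref{L} is replaced by
\begin{equation}
a^{i,j}\ge\max\{a^{i,j-1}-a^{j-1,i},0\}+\Phi(\|a\|_{i+j-2})\quad\text{for }2\le i+j<n.\tag{L$'$}\label{Lprime}
\end{equation}
Conversely, the Hodge diamond $a$ of any liftable variety satisfies
\[
a^{i,j}\ge\max\{a^{i,j-1}-a^{j-1,i},0\}-\|a\|_{i+j-2}\quad\text{for }2\le i+j<n.
\]
\end{thm}

For example, a liftable fourfold with $h^{1,0}=h^{0,1}=0$ has $h^{0,2}-h^{2,0}\le h^{0,3}$ and $h^{2,0}-h^{0,2}\le h^{2,1}$. Up to an additive constant, these are the only restrictions on its rows $2$ and~$3$ when $p>2$.

If we give up liftability and impose one inequality in each row, then $\Phi$ can be taken linear. This is the best possible order of growth.

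\begin{thm}\label{thm:linear}
For every $n\ge2$ there is a constant $C$ with the following property. Let $a$ be a formal Hodge diamond of dimension~$n$ that satisfies \eqref{L} and \eqref{M} for $\Phi(t)=Ct$, as well as
\begin{equation}\label{eq:aux}
a^{0,1}\ge C,\qquad a^{1,d-1}\ge(p+1)\,a^{0,d}\quad\text{for }1\le d<n.
\end{equation}
Then $a$ is the Hodge diamond of a smooth projective $k$-variety. The statement becomes false if $Ct$ is replaced by any function $\Phi(t)=o(t)$.
\end{thm}

It follows that a positive proportion of all formal Hodge diamonds occurs, and that the variety in \cite[Thm.~1]{vDdBP} can be chosen with Hodge numbers $O(m)$; see Corollary~\ref{cor:density}.

These results fall short of a full classification. We do not know whether Theorem~\ref{thm:sharp} holds for $p=2$, what the sharp condition is for non-liftable varieties, or whether \eqref{eq:aux} can be dropped. We do not claim that the comparisons inside the middle row in \eqref{M} are necessary.

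The proofs treat the rows below the middle first, by realising them on quotient stacks. Groups of order prime to~$p$ are used to isolate single classes, an idea we take from \cite{Sch}. The vanishing that makes this possible for $p$-torsion group schemes goes back to Quillen \cite[\S11]{Qui}. Products of classifying stacks were used to adjust Hodge asymmetry by Petrov \cite[\S5]{Pet}. For linear growth we let the group schemes vary over $\PP^1$, as in Moret-Bailly's families \cite{MB}. We pass from stacks to varieties by the Godeaux--Serre method, in the form given by Antieau, Bhatt, and Mathew \cite{ABM}.

The middle row has to be adjusted in such a way that the effect on the lower rows is known in advance. For $h^{0,n}$ we use hypersurfaces with a fixed number of multiple points, together with Kamke's generalisation of Waring's problem. This refines the use of point blowups in \cite[Lem.~2.7]{vDdBP}. The other middle entries are adjusted by blowing up inside exceptional divisors, a technique from \cite{PS,vDdBP}.

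Section~\ref{sec:lemmas} contains preliminaries. The lower rows are constructed in Section~\ref{sec:lower} and the middle row in Section~\ref{sec:middle}. Section~\ref{sec:ineq} proves the converse statements and the corollary on density. The Appendix provides the version of the Godeaux--Serre method that we need.

\subsection*{Notation}
The field $k$ and the dimension $n\ge2$ are fixed, and all constants may depend on them. We identify an array $a$ with the polynomial $\sum a^{i,j}x^iy^j$, and entries with a negative index are zero. We write $\mm=(x,y)\subseteq\ZZ[[x,y]]$, and $|\nu|=i+j$ for $\nu=(i,j)$. We also fix an integer $f>n$ prime to~$p$, and put $q=p^f$.

\section{Some lemmas on Hodge cohomology}\label{sec:lemmas}

Our stacks are quotients of smooth projective varieties by finite locally free group schemes, possibly over a smooth projective base. Such a stack $\XX$ is smooth over~$k$. We write $\Omega^i_\XX=\bigwedge^iL_{\XX/k}$, which is a perfect complex of Tor-amplitude $[0,i]$, and
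\[
h(\XX)=\sum_{i,j}\dim_kH^j(\XX,\Omega^i_\XX)\,x^iy^j;
\]
see \cite{Tot} and \cite[\S2]{ABM}. The K\"unneth formula holds, and so does the projective bundle formula \cite[Prop.~5.11]{ABM}. Dividing by a finite group of order prime to $p$ replaces Hodge cohomology by its invariants.

\begin{lemma}\label{lem:blowup}
The blowup of a smooth projective variety $X$ in a smooth closed subscheme $S$ of pure codimension~$c$ has Hodge polynomial $h(X)+(xy+\dots+(xy)^{c-1})\,h(S)$.
\end{lemma}
\begin{proof}
This is \cite[Cor.~IV.1.1.11]{Gro}; see also \cite[Lem.~2.2]{vDdBP}.
\end{proof}

We say that a line bundle $L$ on $\XX$ \emph{has Nakano vanishing} if $H^j(\XX,\Omega^i_\XX\otimes L^{-1})=0$ for $i+j<\dim\XX$. On a smooth projective toric variety, every ample line bundle has this property, by Bott vanishing \cite{BTLM} and Serre duality. The following weak Lefschetz theorem is a variant of \cite[Lem.~2.4]{vDdBP} and \cite[\S5]{ABM}.

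\begin{lemma}\label{lem:lefschetz}
Let $Y\subseteq\XX$ be the zero locus of $c$ sections of a line bundle $L$. Assume that $Y$ is smooth of codimension~$c$ and lies in an open substack that is a scheme. Let $L'$ be a line bundle such that $L'\otimes L^t$ has Nakano vanishing for all $t\ge1$. Then
\[
H^j(\XX,\Omega^i_\XX\otimes L'^{-1})\cong H^j(Y,\Omega^i_Y\otimes L'^{-1})\qquad\text{for }i+j<\dim Y.
\]
\end{lemma}
\begin{proof}
The conormal sequence gives a left resolution of $\Omega^i_Y$ whose $u$-th term is the tensor product of $\Omega^{i-u}_\XX|_Y$ with the $u$-th divided power of $(L^{-1})^{\oplus c}$. The Koszul complex resolves $\OO_Y$ by sums of the bundles $L^{-v}$ with $0\le v\le c$. So the cone of the restriction map on $R\Gamma$ is an iterated extension of complexes
\[
R\Gamma(\XX,\Omega_\XX^{i-u}\otimes L'^{-1}\otimes L^{-u-v})[u+v],\qquad 0\le u\le i,\quad 0\le v\le c,\quad u+v>0.
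\]
These have no cohomology in degrees $j<\dim Y-i$, since $(i-u)+(j+u+v)\le i+j+c$.
\end{proof}

\begin{lemma}\label{lem:weights}
Let $A$ be one of $\ZZ/p$, $\mu_p$, $\alpha_p$. Let $V$ be a finite-dimensional $\FF_q$-vector space, and put $A_V=A\otimes_{\FF_p}V$ and $V'=\Hom_{\FF_p}(V,k)$.
\begin{enumerate}
\item The Hodge cohomology of $\B A_V$ has no $\FF_q^\times$-invariants in total degrees $1,\dots,n$.
\item If $p>2$ and $A\ne\alpha_p$, it is isomorphic to $\bigwedge V'\otimes\Sym V'$ as a representation of~$\FF_q^\times$. The two copies of $V'$ have bidegrees $(1,0)$, $(1,1)$ for $A=\mu_p$, and $(0,1)$, $(0,2)$ for $A=\ZZ/p$.
\end{enumerate}
\end{lemma}
\begin{proof}
The cotangent complex of $\B A_V$ is zero for $A=\ZZ/p$. Otherwise it has cohomology $V'$ in each of the degrees $0$ and~$1$, with trivial action of $A_V$. In that case the Hodge cohomology is a subquotient of $H^*(A_V,k)\otimes\bigwedge V'\otimes\Sym V'$, with the copies of $V'$ in bidegrees $(1,0)$ and $(1,1)$. For the linearly reductive group $\mu_p$ we have $H^*(A_V,k)=k$, and the subquotient is everything; compare \cite[\S4]{ABM}. For $A=\ZZ/p$ or $\alpha_p$, the ring $H^*(A_V,k)$ is $\bigwedge V'\otimes\Sym V'$ with generators in degrees $1$ and $2$ if $p>2$, and $\Sym V'$ with generators in degree~$1$ if $p=2$ (for $\alpha_p$, see \cite[I.4.27]{Jan}). This gives~(2).

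The characters of $V'$ are $\lambda\mapsto\lambda^{p^s}$ for $0\le s<f$. So every character in total degree $d\in\{1,\dots,n\}$ has the form $\lambda\mapsto\lambda^m$, where $m$ is a non-empty sum of at most $d<f$ powers of~$p$. Reduce the exponents modulo~$f$ and replace $p$ equal summands by one, as long as this is possible. This does not change $m$ modulo $q-1$. The result is a positive integer with $f$ digits in base~$p$, at least one of them zero. Hence $q-1$ does not divide $m$, which proves~(1).
\end{proof}

\section{Lower Hodge numbers}\label{sec:lower}

We realise the rows below the middle on stacks of the following kind.

\begin{setup}\label{setup}
A \emph{datum} consists of an integer $r\ge0$, a smooth projective variety $Z$, and a finite locally free group scheme $G$ over $M=(\PP^1)^{r+1}$ acting on the $M$-scheme $Z\times M$. We require that $r=0$ or that $Z$ is a point. For $N\in\ZZ_{\ge1}^r$, let $\gamma_N\colon\PP^1\to M$ be the embedding $z\mapsto(z,z^{N_1},\dots,z^{N_r})$, and put
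\[
G_N=\gamma_N^*G,\qquad\XX_N=[(Z\times\PP^1)/G_N],\qquad|N|=1+N_1+\dots+N_r.
\]
If $r=0$, there is a single stack $\XX=\XX_N$, and $|N|=1$. The datum is \emph{liftable} if it is the reduction of a datum defined in the same way over~$W$.
\end{setup}

\begin{proposition}\label{prop:lower}
Fix $b\in xy\ZZ[x,y]$. For a formal Hodge diamond $a$, consider the congruence
\begin{equation}\label{eq:target}
h(\XX_N)\equiv(1-xy)(a-b)\pmod{\mm^n}.
\end{equation}
\begin{enumerate}
\item There is a function $\Phi$ such that, for every $a$ satisfying \eqref{L}, some liftable datum with $r=0$ satisfies \eqref{eq:target}.
\item If $p>2$, the same holds for every $a$ satisfying $a^{1,0}=a^{0,1}=0$ and \eqref{Lprime}.
\item There are a constant $C$ and finitely many data such that, for every $a$ satisfying \eqref{eq:aux} and \eqref{L} with $\Phi(t)=Ct$, one of these data satisfies \eqref{eq:target} for some $N$ with $|N|\le C\|a\|_{n-1}$.
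\end{enumerate}
\end{proposition}

For a finite locally free group scheme $G$ over a smooth variety $S$, let $K^i(G)$ be the derived pushforward of $\bigwedge^iL_{\B G/S}$ to~$S$. Write $\HH^{i,j}(G)$ for its $j$-th cohomology sheaf, and $\HH^d(G)=\bigoplus_{i+j=d}\HH^{i,j}(G)$. The embedding $G\subseteq\mathrm{GL}(\OO_G)$ presents $L_{\B G/S}$ as a complex of equivariant vector bundles in degrees $0$ and~$1$. The cobar construction then represents $K^i(G)$ by a complex of vector bundles in non-negative degrees, compatibly with base change.

\begin{lemma}\label{lem:bound}
For a fixed datum and fixed $i,j$, we have $h^{i,j}(\XX_N)=O(|N|)$.
\end{lemma}
\begin{proof}
We may assume that $Z$ is a point. The pushforward of $\Omega^i_{\XX_N}$ to $\PP^1$ is an extension of $\gamma_N^*K^i(G)$ by $\Omega^1_{\PP^1}\otimes\gamma_N^*K^{i-1}(G)$. So it suffices to bound the cohomology of $\gamma_N^*\mathscr E$ for a fixed vector bundle $\mathscr E$ on~$M$. Choose $e$ such that $\mathscr E$ and $\mathscr E^\vee$ become globally generated after twisting by $\OO(e,\dots,e)$. Then $\gamma_N^*\mathscr E$ is a sum of line bundles with degrees in $[-e|N|,e|N|]$.
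\end{proof}

\begin{lemma}\label{lem:multilinear}
Let $1\le d\le n$. Let $A_1$ be a commutative group scheme of order $p$ over $\PP^1$, and let $A_2,\dots,A_d\in\{\mu_p,\ZZ/p\}$. Then there is a finite locally free group scheme $G=G(A_1,\dots,A_d)$ over $\PP^1$, whose formation commutes with base change, such that $\HH^e(G)=0$ for $0<e<d$ and
\[
\HH^d(G)\cong\HH^1(A_1)\otimes\dots\otimes\HH^1(A_d)
\]
as bigraded sheaves.
\end{lemma}
\begin{proof}
Put $A_s'=A_s\otimes_{\FF_p}\FF_q$ and $T=\{\lambda\in(\FF_q^\times)^d\mid\lambda_1\cdots\lambda_d=1\}$. The group $\Gamma=T\rtimes\operatorname{Gal}(\FF_q/\FF_p)$ has order prime to~$p$, and we set $G=(A'_1\times\dots\times A'_d)\rtimes\Gamma$. All factors but the first come from $k$, so the K\"unneth formula gives $\HH^*(G)=(\bigotimes_s\HH^*(A'_s))^\Gamma$. A character $(\psi_1,\dots,\psi_d)$ of $(\FF_q^\times)^d$ is trivial on $T$ exactly when all $\psi_s$ agree. Hence the $T$-invariants are
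\begin{equation}\label{eq:invariants}
\bigoplus_\psi\ \bigotimes_{s=1}^d\HH^*(A'_s)_\psi .
\end{equation}
By Lemma~\ref{lem:weights} and cohomology and base change, $\HH^e(A'_s)^{\FF_q^\times}=\HH^e(A'_s\rtimes\FF_q^\times)$ vanishes for $0<e\le d$. So $\psi=1$ contributes nothing in these degrees. For $\psi\ne1$, each of the $d$ factors lives in positive degrees. Therefore $\HH^e(G)=0$ for $0<e<d$, and $\HH^d(G)=(\bigotimes_s\HH^1(A'_s))^\Gamma$.

For a commutative group scheme $A$ with co-Lie complex $\ell_A$, we have
\begin{equation}\label{eq:rowone}
\HH^{0,1}(A)=\mathscr Hom(A,\mathbf G_a),\qquad\HH^{1,0}(A)=H^{-1}(\ell_A).
\end{equation}
Both are additive in $A$, so $\HH^1(A'_s)=\HH^1(A_s)\otimes_{\FF_p}\Hom(\FF_q,\FF_p)$. It remains to see that the $\Gamma$-invariant $\FF_p$-multilinear forms on $\FF_q^d$ form a line. A $T$-invariant form is $(z_1,\dots,z_d)\mapsto\operatorname{Tr}(cz_1\cdots z_d)$ for a unique $c\in\FF_q$, and it is Galois invariant exactly when $c\in\FF_p$.
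\end{proof}

Taking $i$ copies of $\mu_p$ and $j$ copies of $\ZZ/p$ gives a finite $k$-group scheme $G_{i,j}$ with
\begin{equation}\label{eq:constant}
h(\B G_{i,j})\equiv1+x^iy^j\pmod{\mm^{i+j+1}}.
\end{equation}
The same definition works over $W$, so $G_{i,j}$ lifts.

\begin{proof}[Proof of Proposition~\ref{prop:lower}(1)]
Take $\XX=\PP^1\times\prod_{0<|\nu|<n}(\B G_\nu)^{e_\nu}$. By \eqref{eq:constant}, the number $h^\nu(\XX)-e_\nu$ depends only on the $e_\mu$ with $|\mu|<|\nu|$. So \eqref{eq:target} determines the exponents row by row. For $|\nu|=1$ we get $e_\nu=a^\nu$. For $|\nu|=d\ge2$, the difference $e_\nu-a^\nu$ depends only on the rows of $a$ below row~$d$. For a given value of $\|a\|_{d-1}$ there are finitely many possibilities for these rows. Hence \eqref{L} guarantees $e_\nu\ge0$ for a suitable~$\Phi$.
\end{proof}

For part (2) we need stacks whose Hodge numbers are known in one more row. The first family below is a simplified form of Schreieder's construction \cite[\S3]{Sch}.

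\begin{lemma}\label{lem:curves}
Let $p>2$, let $2\le d=i+j<n$, and let $g,c\ge0$. There are liftable quotient stacks $\mathscr S_{i,j}(g)$ and $\mathscr T_{i,j}(c)$ with
\begin{align*}
h(\mathscr S_{i,j}(g))&=(1+xy)^d+g\,(x^iy^j+x^jy^i),\\
h(\mathscr T_{i,j}(c))&\equiv(1+xy)^{d-1}+fc\,x^iy^j(1+y)\pmod{\mm^{d+2}}.
\end{align*}
\end{lemma}
\begin{proof}
For $\ell$ prime to $p$, consider the smooth projective model of the curve $w^2=z^\ell+1$. We denote it by $C^+$ or $C^-$ according as $\lambda\in\mu_\ell(k)$ multiplies $z$ by $\lambda$ or by $\lambda^{-1}$. The forms $z^{m-1}dz/w$ with $0<m<\ell/2$ are a basis of its regular $1$-forms. So for such $m$, the $\lambda^m$-eigenspace of the Hodge cohomology of $C^+$ is a line of bidegree $(1,0)$, and the $\lambda^{-m}$-eigenspace is a line of bidegree $(0,1)$. For $C^-$ the two bidegrees are swapped. The invariants have Hodge polynomial $1+xy$, and no other characters occur.

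Choose $\ell\in\{2g+1,2g+2\}$ prime to~$p$. Let $\mathscr S_{i,j}(g)$ be the quotient stack of $(C^+)^i\times(C^-)^j$ by $\{\lambda\in\mu_\ell(k)^d\mid\lambda_1\cdots\lambda_d=1\}$. Decomposing the invariants as in \eqref{eq:invariants} gives the first formula.

Now take $\ell=q-1$ and $V=\FF_q^c$. If $i>0$, put $A=\mu_p$ and $Z=(C^+)^{i-1}\times(C^-)^j$. If $i=0$, put $A=\ZZ/p$ and $Z=(C^-)^{d-1}$. The group $T$ of Lemma~\ref{lem:multilinear} acts on $A_V$ through $\lambda_1$, and on $Z$ through $\lambda_2,\dots,\lambda_d$. Let $\iota$ act by $-1$ on $A_V$ and by $w\mapsto-w$ on the first factor of~$Z$. We set
\[
\mathscr T_{i,j}(c)=\big[Z\big/\big(A_V\rtimes(T\times\langle\iota\rangle)\big)\big],
\]
where $A_V$ acts trivially on $Z$. Decompose the $T$-invariant cohomology of $\B A_V\times Z$ as in \eqref{eq:invariants}, and work modulo $\mm^{d+2}$. By Lemma~\ref{lem:weights}(1), the summand $\psi=1$ contributes $(1+xy)^{d-1}$.

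For $\psi\ne1$, the factor coming from $Z$ lies in total degree $d-1$, and $\iota$ acts on it by $-1$. So only the $(-1)$-eigenspace of $\iota$ on the cohomology of $\B A_V$ in total degrees $\le2$ contributes. By Lemma~\ref{lem:weights}(2), this consists of the two copies of $V'$, each of dimension $fc$. Their characters are $\lambda^{p^s}$ with $p^s\le p^{f-1}<\ell/2$. For these characters, $C^+$ contributes $x$ and $C^-$ contributes~$y$. This gives the second formula. All curves, groups, and actions used here lift to~$W$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}(2)]
Take
\[
\XX=\PP^1\times\prod_{i\le j}\mathscr S_{i,j}(g_{i,j})\times\prod_{i,j}\big(\mathscr T_{i,j}(c_{i,j})\times(\B G_{i,j})^{e_{i,j}}\big),
\]
where $2\le i+j<n$ and $0\le e_{i,j}<f$. Put $g_{j,i}=g_{i,j}$, and $c_\nu=0$ for all other indices~$\nu$. No factor has cohomology in total degree~$1$. So for $d=i+j$, Lemma~\ref{lem:curves} and \eqref{eq:constant} give
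\[
h^{i,j}(\XX)=(1+\delta_{ij})\,g_{i,j}+fc_{i,j}+e_{i,j}+fc_{i,j-1}+R^{i,j},
\]
where $R^{i,j}$ depends only on the $g_\nu,c_\nu$ with $|\nu|\le d-2$ and the $e_\nu$ with $|\nu|\le d-1$.

We choose the parameters with $|\nu|=d$ by induction on $d$, as functions of rows $0,\dots,d$ of~$a$. Write $O_d$ for a quantity that is bounded in terms of $\|a\|_d$, independently of~$\Phi$. Row~$d$ of \eqref{eq:target} takes the form
\[
(1+\delta_{ij})\,g_{i,j}+fc_{i,j}+e_{i,j}=u^{i,j},\qquad\text{where}\quad u^{i,j}=a^{i,j}-fc_{i,j-1}+O_{d-2}.
\]
Suppose that all these $u^{i,j}$ are non-negative. For $i=j$ we take $c_{i,i}=0$ and $e_{i,i}\in\{0,1\}$. For $i\ne j$ we take $g_{i,j}=\min\{u^{i,j},u^{j,i}\}$ and find $c_{i,j},e_{i,j}$ by division with remainder. Since $u^{i,j}=a^{i,j}+O_{d-1}$, these choices satisfy
\[
fc_{i,j}\le\max\{u^{i,j}-u^{j,i},0\}=\max\{a^{i,j}-a^{j,i},0\}+O_{d-1}.
\]
The same estimate from the previous step of the induction shows that
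\[
u^{i,j}\ge a^{i,j}-\max\{a^{i,j-1}-a^{j-1,i},0\}+O_{d-2}.
\]
Thus \eqref{Lprime} guarantees $u^{i,j}\ge0$ for a suitable~$\Phi$.
\end{proof}

The higher Hodge numbers of $(\B G_\nu)^e$ grow faster than linearly in $e$. For part (3) we therefore use a bounded number of group schemes and increase their degrees over $\PP^1$ instead.

\begin{lemma}\label{lem:variable}
For $0<d=i+j<n$ there is a finite locally free group scheme $E_{i,j}$ over $\PP^1$ with the following property. Let $E$ be its pullback along $z\mapsto z^N$, where $N\ge1$, and let $G'$ be any finite locally free group scheme over $\PP^1$. Then modulo $\mm^{d+1}$ we have
\[
h\big(\B(G'\times_{\PP^1}E)\big)-h(\B G')\equiv
\begin{cases}(pN+1)\,x^iy^j,&i>0,\\ (N+1)\,y^d+(pN+1)\,xy^{d-1},&i=0.\end{cases}
\]
\end{lemma}
\begin{proof}
For $\tau\in H^0(\PP^1,\OO(1))$, let $A_\tau$ be the subscheme $w^p=0$ of the total space of $\OO(-1)$, with group law $(w,w')\mapsto w+w'+\tau ww'$; compare \cite{TO} and \cite[\S2]{Kot}. Its fibre is $\mu_p$ where $\tau\ne0$, and $\alpha_p$ elsewhere. For $i>0$, let $E_{i,j}=G(A_\tau,\dots)$ with $\tau\ne0$, using $i-1$ copies of $\mu_p$ and $j$ copies of $\ZZ/p$ as the other arguments. For $i=0$, let $E_{0,d}=G(A_0,\ZZ/p,\dots,\ZZ/p)$.

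The pullback $A$ of $A_\tau$ has co-Lie complex $\OO(pN)\xrightarrow{0}\OO(N)$. The sheaf $\mathscr Hom(A,\mathbf G_a)$ is $\OO(N)$ if $\tau=0$. If $\tau\ne0$, it is torsion-free and generically zero, hence zero. By \eqref{eq:rowone} and Lemma~\ref{lem:multilinear}, we have $\HH^e(E)=0$ for $0<e<d$, and the non-zero summands of $\HH^d(E)$ are
\[
\HH^{i,j}=\OO(pN)\quad\text{if }i>0,\qquad\HH^{0,d}=\OO(N),\ \ \HH^{1,d-1}=\OO(pN)\quad\text{if }i=0.
\]

Pullback along $\B(G'\times E)\to\B G'$ is split injective on Hodge cohomology, since this map has a section. Let $\bar H^{s,t}(G')$ be the cokernel in bidegree $(s,t)$. We have to show that it is zero for $s+t<d$ and equals $H^0(\PP^1,\HH^{s,t}(E))$ for $s+t=d$.

Let $\phi\colon\B G'\to\PP^1$ be the structure map. Put $\bar K^0=\tau_{\ge1}K^0(E)$ and $\bar K^s=K^s(E)$ for $s>0$, so that $\bar K^s$ lies in degrees $\ge d-s$. By the transitivity triangle and flat base change, $\bar H^{s,*}(G')$ is the cohomology of a complex on $\B G'$ with a finite filtration whose graded pieces are $\Omega^u_{\B G'}\otimes\phi^*\bar K^{s-u}$. The $u$-th piece lies in degrees $\ge d-s+u$. This proves the vanishing for $s+t<d$. For $s+t=d$ it gives an injection
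\[
\bar H^{s,t}(G')\hookrightarrow H^0(\B G',\phi^*\HH^{s,t}(E))=H^0(\PP^1,\HH^{s,t}(E)).
\]
If $G'$ is trivial, the image consists of the sections killed by an $\OO$-linear connecting map $\HH^{s,t}(E)\to\Omega^1_{\PP^1}\otimes\HH^{s-1,t+1}(E)$. This map vanishes because $\Hom(\OO(pN),\OO(N-2))=0$. In general, $\phi$ and its section exhibit $\bar H^{s,t}(1)$ as a direct summand of $\bar H^{s,t}(G')$. So the injection is always bijective.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}(3)]
Index the last $r$ factors of $M$ by the pairs $\nu$ with $0<|\nu|<n$, and let $Z$ be a point. Our finitely many data are given by
\[
G=\prod_\nu\big(\mathrm{pr}_\nu^*E_\nu\times G_\nu^{e_\nu}\big),\qquad0\le e_\nu<p.
\]
We choose $e_\nu$ and $N_\nu$ with $1\le N_\nu\le2a^\nu$ by induction on $d=|\nu|$. By Lemma~\ref{lem:variable} and \eqref{eq:constant}, the factors with $|\nu|>d$ do not affect row~$d$. By Lemma~\ref{lem:bound}, the product of the factors with $|\nu|<d$ has Hodge numbers $O(\|a\|_{d-1})$ in row~$d$. So the factors with $|\nu|=d$ have to contribute certain numbers $u^{i,j}=a^{i,j}+O(\|a\|_{d-1})$. Taking $e_{0,d}=0$, we must solve
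\begin{align*}
N_{0,d}+1&=u^{0,d},\\
pN_{1,d-1}+1+e_{1,d-1}&=u^{1,d-1}-pN_{0,d}-1,\\
pN_{i,j}+1+e_{i,j}&=u^{i,j}\qquad(i\ge2).
\end{align*}
By \eqref{eq:aux}, the second right-hand side is at least $a^{0,d}+O(\|a\|_{d-1})$. All entries of row~$d$ are at least $C\|a\|_{d-1}$, and the implied constants do not depend on~$C$. So for large $C$ there is a solution with $1\le N_\nu\le2a^\nu$. In the end we have $|N|\le(2r+1)\|a\|_{n-1}$.
\end{proof}

\section{Middle Hodge numbers}\label{sec:middle}

We now pass from stacks to varieties and prescribe the middle row. It is essential in the following statement that $b$ is the same for all data.

\begin{proposition}\label{prop:middle}
There is a polynomial $b\in xy\ZZ[x,y]$ such that every datum admits a constant $C\ge1$ with the following property. If a formal Hodge diamond $a$ and a vector $N$ satisfy \eqref{eq:target} and
\[
a^{0,n}\ge C|N|,\qquad a^{l,n-l}\ge Ca^{l-1,n-l+1}\quad\text{for }1\le l\le n/2,
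\]
then $a$ is the Hodge diamond of a smooth projective variety, which is liftable if the datum is.
\end{proposition}

We begin with $h^{0,n}$. Kamke proved that for an integer-valued polynomial with positive leading coefficient and no fixed divisor, every large integer is a sum of a bounded number of its values at positive integers \cite{Kam}. The polynomial $\binom{z+n}{n+1}$ takes the values $0$ and $1$ at $z=0$ and $z=1$. So we can fix $\kappa=\kappa(n)$ such that every non-negative integer has the form
\begin{equation}\label{eq:kamke}
\sum_{s=1}^\kappa\binom{m_s}{n+1}\qquad\text{with integers }m_s\ge n.
\end{equation}

\begin{lemma}\label{lem:genus}
Every datum admits a constant $C$ with the following property. For all $N$ and all integers $v\ge C|N|$, there is a smooth projective variety $X$ of dimension~$n$ with $h^{0,n}(X)=v$, with all Hodge numbers at most $Cv$, and with
\[
(1-xy)\,h(X)\equiv h(\XX_N)+\kappa\,xy\pmod{\mm^n}.
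\]
If the datum is liftable, then so is $X$.
\end{lemma}
\begin{proof}
Let $Y=Y_N$, $H$, and $F$ be as in Proposition~\ref{prop:approx}. By part (3) of that proposition,
\[
\chi(Y,H^{-e}\otimes F^{-u})=\chi(Y,H^{-e})-(-1)^n\sigma(e)\,u
\]
with $\sigma(e)$ independent of~$N$. Here $(-1)^n\sigma(e)$ is the Euler characteristic of $H^{-e}$ on a fibre of $Y\to\PP^1$. So $\sigma$ is a polynomial of degree~$n$ with positive leading coefficient. Fix $e$ so large that $\sigma(e)>0$ and that every $m\ge n$ with $\binom m{n+1}<\sigma(e)$ satisfies $\kappa m<e$.

Let $u\ge0$, and let $m_1,\dots,m_\kappa\ge n$ be such that the sum \eqref{eq:kamke} is less than $\sigma(e)$. Then $\sum m_s<e$. Choose $\kappa$ distinct points of $Y$ at which a fixed section of $\omega_Y$ does not vanish, and let $I_s$ be their ideal sheaves. Let $\rho\colon\tilde Y\to Y$ be the blowup in these points, with exceptional divisor $E=\sum E_s$. Put
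\[
L=H^e\otimes F^u,\qquad\tilde L=(\rho^*L)\big(-\textstyle\sum m_sE_s\big).
\]
Each $I_s\otimes H$ is globally generated, hence so is $\prod I_s^{m_s}\otimes L\otimes H^{-1}$. Therefore $\tilde L$ is very ample. We let $X\subseteq\tilde Y$ be a smooth hyperplane section. If $Y$, $H$, and $F$ lift, then the points lift by Hensel's lemma, and the same argument embeds the lift of $\tilde Y$ over~$W$. Taking the hyperplane in this embedding makes $X$ liftable.

We claim that $\tilde L^t$ has Nakano vanishing for all $t\ge1$. In local coordinates one sees that $\Omega^1_{\tilde Y}(\log E)=(\rho^*\Omega^1_Y)(E)$. So the residue sequence reads
\begin{equation}\label{eq:residue}
0\to\Omega^i_{\tilde Y}\to(\rho^*\Omega^i_Y)(iE)\to\Omega^{i-1}_E\to0.
\end{equation}
For a vector bundle $\mathscr V$ on $Y$ and an effective divisor $E'$ supported on $E$, the sheaf $(\rho^*\mathscr V)(E')/\rho^*\mathscr V$ is an iterated extension of sheaves $\OO_{E_s}(-l)$ with $l>0$. These sheaves and the negative twists of $\Omega^{i-1}_{E_s}$ have cohomology only in degree~$n$. Hence
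\[
H^j(\tilde Y,\Omega^i_{\tilde Y}\otimes\tilde L^{-t})\cong H^j(Y,\Omega^i_Y\otimes L^{-t})=0\qquad\text{for }j<n,\ i+j\le n.
\]
The remaining group $H^n(\tilde Y,\tilde L^{-t})$ is dual to $H^1(Y,\omega_Y\otimes L^t\otimes I)$, where $I=\prod I_s^{tm_s-n}$. Since $te\ge\sum tm_s$, the sections of $H^{te}$ surject onto $H^{te}\otimes\OO_Y/I$. Multiplying by a section of $\omega_Y\otimes F^{tu}$ that vanishes at none of the points gives the same for $\omega_Y\otimes L^t$. As $H^1(Y,\omega_Y\otimes L^t)=H^n(Y,L^{-t})^\vee=0$, the claim follows.

Lemma~\ref{lem:lefschetz} now gives $h(X)\equiv h(\tilde Y)\pmod{\mm^n}$. With Lemma~\ref{lem:blowup} and Proposition~\ref{prop:approx}(1), this is the required congruence. Next, $\chi(\OO_X)=\chi(\OO_Y)-\chi(\tilde L^{-1})$ and
\[
\chi(\tilde L^{-1})-\chi(L^{-1})=\sum_s\sum_{l=1}^{m_s}\chi(\PP^n,\OO(-l))=(-1)^n\sum_s\binom{m_s}{n+1}.
\]
Therefore
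\[
h^{0,n}(X)=v_0+\sigma(e)\,u-\sum_s\binom{m_s}{n+1},
\]
where $v_0$ does not depend on $u$ or the $m_s$. We have $v_0=O(|N|)$ by Lemma~\ref{lem:bound} and Proposition~\ref{prop:approx}(3). The sum can be any integer in $[0,\sigma(e))$. So for $C$ large, every $v\ge C|N|$ is attained, with $u=O(v)$.

Finally, $\chi(\Omega^i_X)$ is a fixed linear combination of numbers $\chi(\Omega^j_{\tilde Y}\otimes\tilde L^{-t})$ with $0\le t\le n+1$. By \eqref{eq:residue}, these differ from the numbers $\chi(\Omega^j_Y\otimes L^{-t})=O(v)$ by bounded amounts. Outside the middle row, the Hodge numbers of $X$ are $O(|N|)$ by Lemma~\ref{lem:bound}. So all of them are $O(v)$.
\end{proof}

The other middle entries are adjusted by blowups. For a smooth projective $W$-scheme, dimension and Hodge numbers refer to the special fibre. Let $\BB_n$ be the set of polynomials $\beta$ with the following property: over $k$ and over $W$, every connected smooth projective scheme of dimension~$n$ admits a sequence of blowups, in centres smooth over the base, that adds $\beta$ to its Hodge polynomial. This set is closed under addition, and its elements are divisible by $xy$.

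Call a $W$-scheme \emph{basic} if it is obtained from a projective space by blowups in $W$-smooth centres. Let $D$ be basic of dimension $n-1$. We can blow up a point of any $n$-fold (a section, if we work over $W$), and then blow up the centres defining $D$ inside the exceptional divisor. This produces a copy of $D$, or of its reduction. By Lemma~\ref{lem:blowup}, it adds a polynomial $\beta_D$ that does not depend on the $n$-fold. Hence
\begin{equation}\label{eq:basic}
\beta_D\in\BB_n,\qquad\beta_D+xy\,h(T)\in\BB_n\quad\text{for every $W$-smooth divisor }T\subseteq D.
\end{equation}

Let $Q_m\subseteq\PP^m\times\PP^1$ be the blowup of $\PP^m_W$ in a linear subspace of codimension~$2$, with $Q_1=\PP^1_W$. It is basic and toric. For the rest of this section, $H$ and $F$ denote its two hyperplane classes. We have $F^2=0$ and $K_{Q_m}=-mH-F$.

\begin{lemma}\label{lem:switch}
For $1\le l\le n/2$ there are $\beta,\beta'\in\BB_n$ such that $\beta'-\beta$ is homogeneous of degree~$n$, is divisible by $(xy)^l$, and has coefficient $1$ at $x^ly^{n-l}$.
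\end{lemma}
\begin{proof}
We use induction on $l$, for all $n$ at once. For $l=1$, take smooth divisors $T,T'\subseteq Q_{n-1}$ of classes $(n-1)H+F$ and $(n-1)H+2F$. By Lemma~\ref{lem:lefschetz} and Serre duality, their Hodge numbers agree outside the middle row. Adjunction shows that their geometric genera are $1$ and $2$ if $n>2$. For $n=2$ they consist of two and three points. Now apply \eqref{eq:basic}.

For $l>1$, apply the statement for $(n-2,l-1)$ to $\PP^{n-2}_W$. This gives basic schemes $T,T'$ such that $xy\,(h(T')-h(T))$ has the required form. Blowing up the same centres in $\PP^{n-1}_W\supseteq\PP^{n-2}_W$ embeds $T$ and $T'$ as divisors in basic schemes $D$ and $D'$. We take $\beta=\beta_D+\beta_{D'}+xy\,h(T)$ and $\beta'=\beta_D+\beta_{D'}+xy\,h(T')$.
\end{proof}

\begin{lemma}\label{lem:cayley}
For $1\le l\le n/2$ there are a basic scheme $D$ of dimension $n-1$ and smooth divisors $T_t\subseteq D$ for $t\ge1$ such that $xy\,h(T_t)=h_0+th_1$. Here $h_1$ is homogeneous of degree~$n$, is divisible by $(xy)^l$, and has positive coefficient at $x^ly^{n-l}$.
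\end{lemma}
\begin{proof}
We use the classical Cayley trick. Put $m=n-l$ and $\mathscr E=\OO(H)\oplus\OO^{\oplus(l-1)}$, and let $D=\mathbf{Proj}\Sym\mathscr E$ over $Q_m$. This is toric. It is also basic: blow up a linear $\PP^{l-2}\subseteq\PP^{n-1}$ (empty if $l=1$) to get the corresponding bundle over $\PP^m$, and then blow up the preimage of the centre of $Q_m\to\PP^m$.

By Bertini's theorem, $\mathscr E(mH+tF)$ has a section whose zero locus $S_t\subseteq Q_m$ is smooth of dimension $n-2l$. This section defines an ample divisor $T_t\subseteq D$, which is smooth because the section is transverse to the zero section. By Lemma~\ref{lem:lefschetz}, the Hodge numbers of $T_t$ outside the middle row do not depend on~$t$. Since $F^2=0$, Riemann--Roch shows that those in the middle row are polynomials of degree $\le1$ in~$t$.

If $l=1$, then $T_t=S_t$. If $l>1$, then $T_t$ contains the $\PP^{l-1}$-bundle $D|_{S_t}$ in codimension $l-1$. The blowup of $T_t$ in this centre is a $\PP^{l-2}$-bundle over the blowup of $Q_m$ in $S_t$. Computing its Hodge polynomial in both ways gives
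\[
h(T_t)=h(Q_m)\,h(\PP^{l-2})+(xy)^{l-1}h(S_t).
\]
It remains to see that $h^{0,n-2l}(S_t)\ge t$. If $n=2l$, then $S_t$ consists of at least $t\,(F\cdot H^{l-1})=t$ points. If $n>2l$, then $S_t$ surjects onto $\PP^1$ and has canonical class $((l-1)m+1)H+(lt-1)F$, which has at least $lt$ sections.
\end{proof}

\begin{corollary}\label{cor:inner}
There are a constant $C$ and a polynomial $b_0\in xy\ZZ[x,y]$ without terms of degree~$n$ such that
\[
b_0+\sum_{l=1}^{n-1}c_l\,x^ly^{n-l}\in\BB_n
\]
for all integers $c_l=c_{n-l}$ with $c_1\ge C$ and $c_l\ge Cc_{l-1}$ for $2\le l\le n/2$.
\end{corollary}
\begin{proof}
Fix $l\le n/2$, and let $\sigma>0$ be the coefficient in Lemma~\ref{lem:cayley}. Write an integer $u\ge\sigma$ as $\sigma t+e$ with $0\le e<\sigma$. With $\beta,\beta'$ as in Lemma~\ref{lem:switch}, put
\[
\theta_l(u)=\beta_D+xy\,h(T_t)+(\sigma-e)\beta+e\beta'\in\BB_n.
\]
The coefficients outside degree~$n$, and those at $x^iy^{n-i}$ for $i<l$, do not depend on~$u$. The coefficient at $x^ly^{n-l}$ is $u$ plus a constant, and all coefficients are $O(u)$.

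So the part $b_0$ of $\sum_l\theta_l(u_l)$ outside degree~$n$ is constant. The coefficient of this sum at $x^ly^{n-l}$ is $u_l$ plus a function of $u_1,\dots,u_{l-1}$ of size $O(1+u_1+\dots+u_{l-1})$. Setting it equal to $c_l$ determines $u_l=c_l+O(c_{l-1})$ successively, where $c_0=1$. For large $C$, these values are in the permitted range. The coefficients with $l>n/2$ are then correct by Serre duality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:middle}]
Put $b=b_0+\kappa\,(xy+\dots+(xy)^n)$. Let $X$ be given by Lemma~\ref{lem:genus} for $v=a^{0,n}$. Then \eqref{eq:target} says that $a\equiv h(X)+b_0\pmod{\mm^n}$. For $C$ large, the numbers $c_l=a^{l,n-l}-h^{l,n-l}(X)$ with $0<l<n$ lie between $a^{l,n-l}/2$ and $a^{l,n-l}$. So Corollary~\ref{cor:inner} applies to them. It gives a blowup of $X$, liftable if $X$ is, whose Hodge numbers agree with $a$ in rows $0,\dots,n$. The other rows agree by Serre duality.
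\end{proof}

\begin{proof}[Proof of the existence statements in Theorems~\ref{thm:exact}, \ref{thm:sharp}, and~\ref{thm:linear}]
Apply Proposition~\ref{prop:lower} with the polynomial $b$ of Proposition~\ref{prop:middle}.

In parts (1) and (2), the datum depends only on the rows of $a$ below the middle. So for each $t$, only finitely many data arise from diamonds with $\|a\|_{n-1}\le t$. Enlarge $\Phi$ so that $\Phi(t)\ge Ct$ for each of their constants $C$. Then \eqref{M} implies that all middle entries are at least $\|a\|_{n-1}$, and hence that the inequalities of Proposition~\ref{prop:middle} hold.

In part (3) there are only finitely many data, and $|N|=O(\|a\|_{n-1})$. So a linear function $\Phi$ suffices.
\end{proof}

\section{Inequalities and density}\label{sec:ineq}

The two inequalities in this section follow quickly from known results, the first from universal coefficients and the second from Ekedahl's theory of Hodge--Witt numbers.

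\begin{proof}[Proof of the converse in Theorem~\ref{thm:sharp}]
Choose a lift $\mathcal X$, and let $h_\eta^{i,j}$ be the Hodge numbers of its generic fibre. Let $\tau^{i,j}$ be the minimal number of generators of the torsion submodule of $H^j(\mathcal X,\Omega^i_{\mathcal X/W})$. Then $a^{i,j}=h_\eta^{i,j}+\tau^{i,j}+\tau^{i,j+1}$. Hodge symmetry on the generic fibre gives $a^{j-1,i}\ge h_\eta^{i,j-1}$. Hence
\[
a^{i,j-1}-a^{j-1,i}\le\tau^{i,j-1}+\tau^{i,j}\le a^{i,j-2}+a^{i,j}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ineq}
Let $X$ be a smooth projective $k$-variety, and put $h_d=\sum_{i+j=d}h^{i,j}(X)$. Then for all $d$ we have
\[
\Big|\sum_{i+j=d}(i-j)\,h^{i,j}(X)\Big|\le d\,(h_{d-1}+h_{d+1}).
\]
\end{proposition}
\begin{proof}
Let $b_d$ be the $d$-th Betti number. The Hodge--Witt numbers $h_W^{i,j}$ satisfy $h_W^{i,j}\le h^{i,j}$ and $\sum_{i+j=d}h_W^{i,j}=b_d$, and $\sum_{i+j=d}i\,h_W^{i,j}$ is the sum of the slopes of $H^d_{\mathrm{cris}}(X/W)$. See \cite[IV.3]{Eke} and \cite[\S6.3]{Ill}, or \cite[\S1]{Yan} for the two sums. The sum of the slopes is $db_d/2$, by Poincar\'e duality and hard Lefschetz \cite{KM}. So $\sum_{i+j=d}(i-j)h_W^{i,j}=0$, and the left-hand side of the claim is at most
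\[
d\sum_{i+j=d}(h^{i,j}-h_W^{i,j})=d\,(h_d-b_d).
\]
Let $\rho_d$ be the total rank of the Hodge--de Rham differentials from total degree $d$ to $d+1$, plus the minimal number of generators of the torsion in $H^{d+1}_{\mathrm{cris}}(X/W)$. Then $h_d=b_d+\rho_{d-1}+\rho_d$ for all~$d$. Hence $h_d-b_d\le h_{d-1}+h_{d+1}$.
\end{proof}

\begin{proof}[Proof of the last statement in Theorem~\ref{thm:linear}]
Suppose that $\Phi(t)=o(t)$. We may assume that $\Phi$ is non-decreasing. Fix $a^{0,1}\ge C$, and let $a^{1,0}=t$ be large. We can complete row~$1$ to a formal Hodge diamond satisfying \eqref{L}, \eqref{M}, and \eqref{eq:aux} whose entries in row~$2$ are $o(t)$. For large $t$, this violates Proposition~\ref{prop:ineq} with $d=1$.
\end{proof}

A formal Hodge diamond of dimension~$n$ has $r_n=\lceil(n+1)^2/2\rceil-1$ independent entries. Both orders of magnitude in the following corollary are therefore optimal.

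\begin{corollary}\label{cor:density}
There are constants $c,C>0$ such that the following hold.
\begin{enumerate}
\item For all large $t$, at least $c\,t^{r_n}$ formal Hodge diamonds with entries at most $t$ are Hodge diamonds of smooth projective $k$-varieties.
\item For all $m\ge2$, every formal Hodge diamond is congruent modulo~$m$ to the Hodge diamond of a smooth projective $k$-variety whose Hodge numbers are at most $Cm$.
\end{enumerate}
\end{corollary}
\begin{proof}
Apart from $a^{0,1}\ge C$, the hypotheses of Theorem~\ref{thm:linear} amount to homogeneous linear inequalities in the $r_n$ independent entries. Some $w\in(0,1)^{r_n}$ satisfies all of them strictly. So there is an $\varepsilon>0$ such that, for large $t$, every lattice point in the cube with centre $tw$ and side length $\varepsilon t$ is a Hodge diamond with entries at most~$t$. This gives (1). The cube meets every residue class modulo~$m$ as soon as $\varepsilon t\ge m$, which gives~(2).
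\end{proof}

\appendix
\section{Approximation of quotient stacks}

The following is the Godeaux--Serre construction \cite{Ser}, \cite[\S4.2]{Ray}, \cite{ABM}, carried out uniformly in~$N$.

\begin{proposition}\label{prop:approx}
Fix a datum as in Setup~\ref{setup}. For every $N$ there are a smooth projective variety $Y_N$ of dimension $n+1$, a very ample line bundle $H$, and a surjection $\pi\colon Y_N\to\PP^1$ such that, with $F=\pi^*\OO(1)$, the following hold.
\begin{enumerate}
\item We have $(1-xy)\,h(Y_N)\equiv h(\XX_N)\pmod{\mm^{n+1}}$.
\item The bundle $\omega_{Y_N}$ has a non-zero section, and $H^e\otimes F^u$ has Nakano vanishing for all $e\ge1$ and $u\ge0$.
\item For fixed $i$ and $e\in\ZZ$, the number $\chi(Y_N,\Omega^i\otimes H^e\otimes F^u)$ is a polynomial of total degree $\le1$ in $N_1,\dots,N_r,u$.
\end{enumerate}
If the datum is liftable, then $Y_N$, its projective embedding, and $\pi$ lift to~$W$.
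\end{proposition}
\begin{proof}
Let $V_0=\OO_G^\vee\oplus\OO_M$ be the sum of the group algebra and the trivial representation. In each fibre, the line through $(1,1)$ has trivial stabiliser, hence so does a general line. Put $V=V_0^{\oplus(n+2)}$, let $\PP(V)\to M$ be its bundle of lines, and put $R=Z\times\PP(V)$. The line through a vector of $V$ has trivial stabiliser as soon as the line through one of its components does. So the free locus $R^\circ\subseteq R$ has a complement of codimension $\ge n+2$ in every fibre over~$M$. Let $\delta$ be the relative dimension of $R$ over~$M$.

The quotient $P=R/G$ is projective, and $R\to P$ is finite and surjective. The open subset $U=R^\circ/G$ is smooth over $M$, and $R^\circ\to U$ is a $G$-torsor; see for example \cite[\S3.1]{Kot}. Let $F$ be the pullback of $\OO(1)$ from the first factor of $M$, and let $H$ be very ample on~$P$. Its pullback to $R$ has the form $H_0\boxtimes H_1$ with $H_0,H_1$ ample. After replacing $H$ by a power, we may assume that $\omega_{U/M}\otimes F^{-2}\otimes H$ is globally generated on $U$, and that
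\begin{equation}\label{eq:serre}
H^j(Z,\Omega^i_Z\otimes H_0^{-e})=0\qquad\text{for all }i,\ j<\dim Z,\ e\ge1.
\end{equation}

A subscript $N$ denotes base change along $\gamma_N$. Let $Y_N\subseteq P_N$ be cut out by $c=\delta-n>0$ general hyperplanes. Since $\dim(P_N\setminus U_N)<c$, it lies in $U_N$. By Bertini's theorem it is smooth of dimension $n+1$, and it meets every fibre over $\PP^1$ because $c\le\delta$. Its canonical bundle is the restriction of $\omega_{U/M}\otimes F^{-2}\otimes H^c$, which is globally generated.

Consider $\mathscr P=[R_N/G_N]$, of dimension $\delta+1$. We claim that $L=H^e\otimes F^u$ has Nakano vanishing on $\mathscr P$ for $e\ge1$ and $u\ge0$. The morphism $\varpi\colon\mathscr P\to\B G_N$ has as fibres products of $Z$ with a projective space. By \eqref{eq:serre} and Bott's formula, $R^j\varpi_*(\Omega^s_\varpi\otimes L^{-1})=0$ for $j<\delta$. Now $\Omega^i_{\mathscr P}$ has a filtration with graded pieces $\varpi^*\Omega^{i-s}_{\B G_N}\otimes\Omega^s_\varpi$, so $H^j(\mathscr P,\Omega^i_{\mathscr P}\otimes L^{-1})=0$ for $j<\delta$. The only remaining case is $(i,j)=(0,\delta)$, where
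\[
H^\delta(\mathscr P,L^{-1})=H^0(\B G_N,R^\delta\varpi_*L^{-1})\subseteq H^\delta(R_N,L^{-1}).
\]
The last group vanishes by \eqref{eq:serre} and the K\"unneth formula, since the projective bundle $\PP(V)_N$ over $\PP^1$ is toric. This proves the claim.

We may regard $Y_N\subseteq U_N$ as the zero locus of $c$ sections of $H$ on $\mathscr P$. Lemma~\ref{lem:lefschetz} with $L'=H^e\otimes F^u$ gives~(2). With $L'=\OO$ it gives $h(Y_N)\equiv h(\mathscr P)\pmod{\mm^{n+1}}$. Since $\mathscr P$ is a projective bundle of relative dimension greater than $n$ over $\XX_N$, this implies~(1), and in particular that $Y_N$ is connected.

For (3), let $Y'\subseteq R$ be the preimage of $Y_N$. It is finite and flat over $Y_N$, of degree equal to the order of~$G$. In $K$-theory, $[\Omega^1_{Y_N}]$ is the restriction of $[\Omega^1_{U/M}]+[F^{-2}]-c[H^{-1}]$. The sheaf $\Omega^1_{U/M}$ extends to the perfect complex $L_{[R/G]/M}$. So the pullback of $[\Omega^1_{Y_N}]$ to $Y'$ is the restriction of a class on $R$ that does not depend on~$N$. As $c_1(F)^2=0$, Riemann--Roch gives
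\[
\chi(Y_N,\Omega^i\otimes H^e\otimes F^u)=\deg\big((\xi+u\,\xi'c_1(F))\cdot[Y']\big)
\]
for fixed rational Chow classes $\xi,\xi'$ on~$R$. The class $[Y']$ is $c_1(H)^c$ times the pullback of $\ell_0+\sum_sN_s\ell_s$, where $\ell_0,\dots,\ell_r$ are the classes of the coordinate lines in~$M$. Since $c_1(F)\cdot\ell_s=0$ for $s\ge1$, this proves~(3).

If the datum lifts, we form $R$, $P$, $U$, and $H$ over $W$ and use their special fibres above. The special fibre of $P$ need not be the quotient of that of $R$, but it has all the properties of $P$ that we used. Any lifts of the $c$ hyperplanes cut out a projective $W$-scheme whose special fibre is $Y_N$. By properness it lies in the lift of $U_N$, and it is smooth over $W$ by the Jacobian criterion.
\end{proof}

\begin{thebibliography}{vDdBP20}

\bibitem[ABM21]{ABM} B.~Antieau, B.~Bhatt, and A.~Mathew, \emph{Counterexamples to Hochschild--Kostant--Rosenberg in characteristic $p$}, Forum Math. Sigma \textbf{9} (2021), e49.

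\bibitem[BTLM97]{BTLM} A.~Buch, J.~F.~Thomsen, N.~Lauritzen, and V.~Mehta, \emph{The Frobenius morphism on a toric variety}, Tohoku Math. J. \textbf{49} (1997), 355--366.

\bibitem[vDdB21]{vDdB} R.~van Dobben de Bruyn, \emph{The Hodge ring of varieties in positive characteristic}, Algebra Number Theory \textbf{15} (2021), 729--745.

\bibitem[vDdBP20]{vDdBP} R.~van Dobben de Bruyn and M.~Paulsen, \emph{The construction problem for Hodge numbers modulo an integer in positive characteristic}, Forum Math. Sigma \textbf{8} (2020), e45.

\bibitem[Eke86]{Eke} T.~Ekedahl, \emph{Diagonal complexes and $F$-gauge structures}, Hermann, Paris, 1986.

\bibitem[Gro85]{Gro} M.~Gros, \emph{Classes de Chern et classes de cycles en cohomologie de Hodge--Witt logarithmique}, M\'em. Soc. Math. France \textbf{21} (1985).

\bibitem[Ill83]{Ill} L.~Illusie, \emph{Finiteness, duality, and K\"unneth theorems in the cohomology of the de Rham Witt complex}, Lecture Notes in Math. \textbf{1016}, Springer, 1983, 20--72.

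\bibitem[Jan03]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.

\bibitem[Kam21]{Kam} E.~Kamke, \emph{Verallgemeinerungen des Waring--Hilbertschen Satzes}, Math. Ann. \textbf{83} (1921), 85--112.

\bibitem[KM74]{KM} N.~M.~Katz and W.~Messing, \emph{Some consequences of the Riemann hypothesis for varieties over finite fields}, Invent. Math. \textbf{23} (1974), 73--77.

\bibitem[Kot23]{Kot} C.~Kothari, \emph{Arbitrarily large jumps in the de Rham and Hodge cohomology of families in characteristic $p$}, arXiv:2304.07628.

\bibitem[KS13]{KS} D.~Kotschick and S.~Schreieder, \emph{The Hodge ring of K\"ahler manifolds}, Compos. Math. \textbf{149} (2013), 637--657.

\bibitem[MB81]{MB} L.~Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$}, Ast\'erisque \textbf{86} (1981), 109--140.

\bibitem[PS19]{PS} M.~Paulsen and S.~Schreieder, \emph{The construction problem for Hodge numbers modulo an integer}, Algebra Number Theory \textbf{13} (2019), 2427--2434.

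\bibitem[Pet21]{Pet} A.~Petrov, \emph{Rigid-analytic varieties with projective reduction violating Hodge symmetry}, Compos. Math. \textbf{157} (2021), 625--640.

\bibitem[Qui72]{Qui} D.~Quillen, \emph{On the cohomology and $K$-theory of the general linear groups over a finite field}, Ann. of Math. \textbf{96} (1972), 552--586.

\bibitem[Ray79]{Ray} M.~Raynaud, \emph{``$p$-torsion'' du sch\'ema de Picard}, Ast\'erisque \textbf{64} (1979), 87--148.

\bibitem[Sch15]{Sch} S.~Schreieder, \emph{On the construction problem for Hodge numbers}, Geom. Topol. \textbf{19} (2015), 295--342.

\bibitem[Ser58]{Ser} J.-P.~Serre, \emph{Sur la topologie des vari\'et\'es alg\'ebriques en caract\'eristique $p$}, Symposium internacional de topolog\'ia algebraica, Mexico City, 1958, 24--53.

\bibitem[TO70]{TO} J.~Tate and F.~Oort, \emph{Group schemes of prime order}, Ann. Sci. \'Ecole Norm. Sup. \textbf{3} (1970), 1--21.

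\bibitem[Tot18]{Tot} B.~Totaro, \emph{Hodge theory of classifying stacks}, Duke Math. J. \textbf{167} (2018), 1573--1621.

\bibitem[Yan26]{Yan} Y.~Yang, \emph{Hodge and Hodge--Witt polygons under specialization}, arXiv:2610.05892.

\end{thebibliography}

\end{document}
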